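\documentclass[]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corollaryB}{Corollary B}
\newtheorem*{corollaryC}{Corollary C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newtheorem*{question*}{Question}

\newcommand{\acc}{\operatorname{acc}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\begin{document}

\title{Squares, lifts and productively Lindel\"of spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A space is productively Lindel\"of if its product with every Lindel\"of space is Lindel\"of. More than forty years ago, Michael asked whether the countable power of such a space must be Lindel\"of. In 1988, Alster proved under $\mathsf{CH}$ that it must, provided that the space has weight at most $\aleph_1$. We show that in the constructible universe there is a counterexample of weight $\aleph_2$, and that a counterexample exists whenever $0^\sharp$ does not. The same spaces are productively Lindel\"of without being Alster.
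\end{abstract}

\subjclass[2020]{Primary 54D20, Secondary 03E05, 03E45, 54A35, 54B10}
\keywords{Productively Lindel\"of space, powerfully Lindel\"of space, Alster space, square principle, diamond principle}
\maketitle

\section{Introduction}

The product of two Lindel\"of spaces need not be Lindel\"of. The spaces that behave well in products have long been studied, and they now go by the following names.

\begin{definition}
A space $X$ is \emph{productively Lindel\"of} if $X\times Y$ is Lindel\"of for every Lindel\"of space $Y$. It is \emph{powerfully Lindel\"of} if $X^\omega$ is Lindel\"of.
\end{definition}

Every $\sigma$-compact space has both properties. All finite powers of a productively Lindel\"of space are Lindel\"of, but examples of Michael \cite{Mic71} and Przymusi\'nski \cite{Prz80} show that this alone does not make the countable power Lindel\"of. The following question is recorded in \cite{Prz84}, and it is the first problem in Tall's survey \cite{Tal11}.

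\begin{question*}[Michael]
Is every productively Lindel\"of space powerfully Lindel\"of?
\end{question*}

The main partial answer is due to Alster \cite{Als88}. It rests on a property that is now named after him.

\begin{definition}
A space $X$ is \emph{Alster} if it has the following property: whenever $\mathcal G$ is a family of $G_\delta$ sets such that each compact subset of $X$ is covered by finitely many members of $\mathcal G$, countably many members of $\mathcal G$ cover $X$.
\end{definition}

\begin{theorem}[Alster]\label{thm:alster}
Every regular Alster space is productively Lindel\"of and powerfully Lindel\"of. Under $\mathsf{CH}$, every regular productively Lindel\"of space of weight at most $\aleph_1$ is Alster.
\end{theorem}

Whether every productively Lindel\"of space is Alster is the second problem in \cite{Tal11}. The positive answer to Michael's question under $\mathsf{CH}$ was later extended to other classes, such as the $\aleph_1$-\v{C}ech-complete spaces \cite{DTZ13}. On the negative side, the closest result is Alster's counterexample to a variant in which only hereditarily Lindel\"of factors are considered \cite{Als84}. To our knowledge, no counterexample to Michael's question itself was known under any hypothesis. We construct one.

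\begin{theoremA}
If $\mathsf{CH}$, $\square_{\omega_1}$ and $\diamondsuit(E^{\omega_2}_{\omega_1})$ hold, then there is a zero-dimensional Hausdorff space of weight $\aleph_2$ which is productively Lindel\"of but not powerfully Lindel\"of.
\end{theoremA}

By Theorem~\ref{thm:alster}, this space is not Alster, and its weight is the least possible under $\mathsf{CH}$. So both problems have a negative answer in $\mathsf L$, and the bound on the weight in Alster's theorem cannot be raised.

The construction works at larger cardinals as well (Theorem~\ref{thm:main}). In particular, the failure of the Lindel\"of property can be arbitrarily bad.

\begin{corollaryB}
If $\mathsf{V=L}$, then for every uncountable cardinal $\mu$ there is a zero-dimensional Hausdorff productively Lindel\"of space whose countable power has Lindel\"of number $\mu^+$.
\end{corollaryB}

We do not obtain an example in $\mathsf{ZFC}$. We do show that a model without one would require large cardinals.

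\begin{corollaryC}
If every zero-dimensional Hausdorff productively Lindel\"of space is powerfully Lindel\"of, then $0^\sharp$ exists.
\end{corollaryC}

The proof has a parallel in Notaro's recent work on Suslin forests \cite{Not26}. There, a coherent system of maps lifts data from each level of a tree to all higher levels, and one slot on every level is reserved for the guess of an ordinary diamond sequence. A guess is made only once, but the lifts carry it upwards, so the guessed set is captured at all later levels.

We use a similar mechanism to build a compact space $Z$, stratified into levels, and subspaces $X_0\supseteq X_1\supseteq\cdots$ with empty intersection. A point of $Z$ carries a real at its own level, and this real is lifted to all higher levels. At level $\delta$, diamond guesses a sequence of points from a Lindel\"of set. The slot at $\delta$ sends the real carried by their limit into a countable set $V_j$, from which no later lift can remove it. As a result, $X_j$ meets every Lindel\"of subset of $Z$ whose levels are unbounded, and this makes $X_j$ productively Lindel\"of. Our lifts must respect the topology, so we obtain them from Todorcevic's walks \cite{Tod07} instead of a morass. No theorem of \cite{Not26} is needed.

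Some other ingredients are classical. Combining $\diamondsuit(E)$ with a square sequence that avoids $E$ goes back to Jensen \cite{Jen72}. The subadditive function of Section~\ref{sec:scaffold} is essentially an indexed square sequence \cite{CFM01,LL18}. Spoiling a product by intersecting subspaces of a single space is a device from \cite{Mic71,Prz80}. The way in which reals are attached to points resembles Fedorchuk's resolutions \cite{Fed68}.

Section~\ref{sec:prel} fixes the notation and collects the facts we need about squares, diamonds and Lindel\"of sets. Section~\ref{sec:scaffold} isolates the structure that supports the lifts and derives it from a square sequence. Section~\ref{sec:main} contains the construction and the proofs of the results above. Section~\ref{sec:questions} lists some questions that remain.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
For set-theoretic background we follow \cite{Jec03}. We write $E^\lambda_{\omega_1}$ for the set of ordinals below $\lambda$ of cofinality $\omega_1$. If $C$ is a set of ordinals, $\acc(C)$ is the set of nonzero $\beta\in C$ with $\sup(C\cap\beta)=\beta$. A set $C\subseteq\delta$ is \emph{closed in $\delta$} if it contains every nonzero $\beta<\delta$ with $\sup(C\cap\beta)=\beta$. For a function $d$ on pairs of ordinals, the notation $d(\alpha,\beta)$ presupposes $\alpha<\beta$.

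The \emph{Lindel\"of number} $\ell(Y)$ is the least infinite cardinal $\kappa$ such that every open cover of $Y$ has a subcover of size at most $\kappa$. It is at most the weight of $Y$ when the latter is infinite. We impose no separation axioms on the factor $Y$ in the definition of a productively Lindel\"of space.

Let $2^{\le\omega}$ be the set of finite and infinite binary sequences, and let $|s|\le\omega$ be the length of $s$. We declare the finite sequences isolated, and take the sets $\{s: u\res n\subseteq s\}$ as basic neighborhoods of $u\in 2^\omega$. Then $2^{\le\omega}$ is compact, metrizable and zero-dimensional, and $s\mapsto|s|$ is a continuous map into $\omega+1$. For $u,v\in2^\omega$, we write $u=^*v$ if $u$ and $v$ differ in finitely many places.

\subsection{Squares and diamonds}
For an uncountable cardinal $\mu$, the principle $\square_\mu$ provides clubs $C_\delta\subseteq\delta$, for limit $\delta<\mu^+$, such that $\otp(C_\delta)\le\mu$ and $C_\beta=C_\delta\cap\beta$ whenever $\beta\in\acc(C_\delta)$. The corollaries use three known results.

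\begin{theorem}\label{thm:known}\leavevmode
\begin{enumerate}[label={\upshape(\arabic*)}]
\item \textup{(Jensen \cite{Jen72})} If $\mathsf{V=L}$, then for every uncountable cardinal $\mu$, $\square_\mu$ holds and $\diamondsuit(E)$ holds for every stationary $E\subseteq\mu^+$.
\item \textup{(Jensen; see \cite[Chapter 18]{Jec03})} If $0^\sharp$ does not exist and $\mu$ is a singular strong limit cardinal, then $(\mu^+)^{\mathsf L}=\mu^+=2^\mu$. In particular, $\square_\mu$ holds.
\item \textup{(Shelah \cite{She10})} If $\mu$ is uncountable and $2^\mu=\mu^+$, then $\diamondsuit(E)$ holds for every stationary $E\subseteq\{\delta<\mu^+:\cf(\delta)\ne\cf(\mu)\}$.
\end{enumerate}
\end{theorem}

Let $E$ be a stationary subset of a regular uncountable $\lambda$. The principle $\diamondsuit(E)$ implies $|H(\lambda)|=2^{<\lambda}=\lambda$. By the usual coding, it therefore yields functions $\Omega_\delta:\delta\to H(\lambda)$, for $\delta\in E$, such that
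\begin{equation}\label{eq:diamond}
\{\delta\in E: g\res\delta=\Omega_\delta\}\text{ is stationary for every } g:\lambda\to H(\lambda).
\end{equation}

\subsection{Lindel\"of subsets of compact spaces}
The following elementary lemma reduces productivity to a statement about the subsets of a single compact space.

\begin{lemma}\label{lemma:top}
Let $Z$ be a compact zero-dimensional Hausdorff space.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item If $K\subseteq Z$ is compact and $W\subseteq Z\setminus K$ is Lindel\"of, then there is a closed $G_\delta$ set $G$ with $K\subseteq G\subseteq Z\setminus W$.
\item Let $X\subseteq Z$. Suppose that for every Lindel\"of $W\subseteq Z\setminus X$ there is a $\sigma$-compact set $H$ with $X\subseteq H\subseteq Z\setminus W$. Then $X$ is productively Lindel\"of.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): Cover $W$ by countably many clopen sets disjoint from $K$, and let $G$ be the complement of their union.

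(2): Let $Y$ be Lindel\"of and let $\mathcal U$ be a family of open subsets of $Z\times Y$ covering $X\times Y$. The set $(Z\times Y)\setminus\bigcup\mathcal U$ is closed in the Lindel\"of space $Z\times Y$. Hence its projection $W$ to $Z$ is Lindel\"of, and $W\cap X=\emptyset$. Take $H$ as in the hypothesis. Then $\mathcal U$ covers $H\times Y$, which is Lindel\"of and contains $X\times Y$.
\end{proof}

\section{Squares and scaffolds}\label{sec:scaffold}

The construction uses two coherent objects. A sequence of clubs tells a lift which route to take, and an integer-valued function tells it from which digit on that route is valid. It is convenient to name the pair.

\begin{definition}\label{def:scaffold}
Let $\lambda>\omega_1$ be regular and let $E\subseteq E^\lambda_{\omega_1}$ be stationary. A \emph{$(\lambda,E)$-scaffold} consists of a sequence $\langle C_\delta:\delta<\lambda\rangle$ and a function $d:[\lambda]^2\to\omega$ such that:
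\begin{enumerate}[label={(S\arabic*)}]
\item $C_0=\emptyset$, $C_{\delta+1}=\{\delta\}$, and $C_\delta$ is a club in $\delta$ for limit $\delta$; moreover, if $\beta\in\acc(C_\delta)$, then $C_\beta=C_\delta\cap\beta$ and $\beta\notin E$;
\item if $\alpha<\beta<\gamma$ and $d(\beta,\gamma)\le n$, then $d(\alpha,\beta)\le n$ if and only if $d(\alpha,\gamma)\le n$;
\item $\{\alpha<\delta:d(\alpha,\delta)\le n\}$ is closed in $\delta$, for all $\delta<\lambda$ and $n<\omega$;
\item $d$ is unbounded on $[A]^2$ for every unbounded $A\subseteq\lambda$.
\end{enumerate}
\end{definition}

Clause (S2) amounts to the following two inequalities, for $\alpha<\beta<\gamma$:
\begin{equation}\label{eq:sub}
d(\alpha,\beta)\le\max\{d(\alpha,\gamma),d(\beta,\gamma)\},\qquad
d(\alpha,\gamma)\le\max\{d(\alpha,\beta),d(\beta,\gamma)\}.
\end{equation}
Functions of this kind are known to follow from square principles; see \cite{LL18}. We include a proof, since it is short in the case we need.

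\begin{theorem}\label{thm:scaffold}
If $\mu$ is uncountable and $\square_\mu$ holds, then there is a $(\mu^+,E)$-scaffold for some stationary $E\subseteq E^{\mu^+}_{\omega_1}$. If $\mu=\omega_1$, we may take $E=E^{\omega_2}_{\omega_1}$.
\end{theorem}
\begin{proof}
Put $\lambda=\mu^+$ and start with a $\square_\mu$-sequence. Choose $\nu\le\mu$ such that
\[
E=\{\delta\in E^\lambda_{\omega_1}:\otp(C_\delta)=\nu\}
\]
is stationary. When $\mu=\omega_1$, necessarily $\nu=\omega_1$ and $E=E^{\omega_2}_{\omega_1}$. Remove the first $\nu+1$ elements from each $C_\delta$ of order type greater than $\nu$. The resulting sequence is still coherent, and no accumulation point of any of its members lies in $E$. Defining $C_0$ and $C_{\delta+1}$ as prescribed, we obtain (S1).

Split $E$ into stationary sets $E_m$, $m<\omega$. By recursion on $\delta<\lambda$, we define sets $B_n(\delta)\subseteq\delta$ such that:
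\begin{enumerate}[label={(\alph*)}]
\item the sets $B_n(\delta)$ increase with $n$, are closed in $\delta$, and have union $\delta$;
\item if $\beta\in B_n(\delta)$, then $B_n(\beta)=B_n(\delta)\cap\beta$;
\item if $\delta\notin E$, then $\acc(C_\delta)\subseteq B_0(\delta)$;
\item if $\delta\in E_m$, then $B_m(\delta)=\emptyset$.
\end{enumerate}
Let $B_n(0)=\emptyset$ and $B_n(\delta+1)=B_n(\delta)\cup\{\delta\}$.

Suppose that $\delta$ is a limit and $\acc(C_\delta)$ is cofinal in $\delta$; this covers every $\delta\in E$. If $\beta<\beta'$ are in $\acc(C_\delta)$, then $\beta'\notin E$ and $\beta\in\acc(C_{\beta'})$. So $\beta\in B_0(\beta')$, and $B_n(\beta)=B_n(\beta')\cap\beta$ for all $n$. Let $B_n(\delta)=\bigcup_{\beta\in\acc(C_\delta)}B_n(\beta)$, except that we put $B_n(\delta)=\emptyset$ when $\delta\in E_m$ and $n\le m$. Then (a)--(d) hold.

Suppose that $\delta$ is a limit and $\acc(C_\delta)$ is bounded in $\delta$, so that $\cf(\delta)=\omega$. Let $\beta_0$ be the maximum of $\acc(C_\delta)$, or $0$ if this set is empty. Choose $\beta_0<\beta_1<\cdots$ cofinal in $\delta$, and integers $0=n_0<n_1<\cdots$ with $\beta_k\in B_{n_{k+1}}(\beta_{k+1})$. Let
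\[
B_n(\delta)=B_n(\beta_k)\cup\{\beta_k\}\qquad\text{for } n_k\le n<n_{k+1}.
\]
These sets are closed, satisfy (b), and increase with $n$. For $n\ge n_k$ we have $\beta_k\in B_n(\delta)$, and hence $B_n(\beta_k)\subseteq B_n(\delta)$. So their union is $\delta$. Clause (c) is inherited from $\beta_0$.

Let $d(\alpha,\delta)=\min\{n:\alpha\in B_n(\delta)\}$. Then (S2) and (S3) restate (b) and (a). For (S4), suppose that $A$ is unbounded and $d\le m$ on $[A]^2$. Pick $\delta\in E_m$ with $\sup(A\cap\delta)=\delta$, and pick $\gamma\in A$ above $\delta$. Since $A\cap\delta\subseteq B_m(\gamma)$, closure gives $\delta\in B_m(\gamma)$. By (b), $A\cap\delta\subseteq B_m(\delta)$, contrary to (d).
\end{proof}

Given a scaffold, we write
\[
D^n_\delta=\{\beta\in C_\delta:d(\beta,\delta)\le n\}.
\]
The next lemma lists what we need to know about these sets.

\begin{lemma}\label{lemma:basic}
The following hold for all $\delta<\lambda$ and $n<\omega$.
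\begin{enumerate}[label={\upshape(\arabic*)}]
\item If $\alpha<\beta$ are in $D^n_\delta$, then $d(\alpha,\beta)\le n$.
\item If $D^n_\delta$ is nonempty and has no maximum, then it is cofinal in $\delta$.
\item If $\beta\in D^n_\delta$, and $D^n_\delta\cap\beta$ is nonempty and has no maximum, then $\beta\notin E$ and $D^n_\beta=D^n_\delta\cap\beta$.
\item If $\cf(\delta)>\omega$, then $D^m_\delta$ is cofinal in $\delta$ for all sufficiently large $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from (S2). By (S1) and (S3), $D^n_\delta$ is closed in $\delta$, which gives (2). In (3), closure implies $\sup(D^n_\delta\cap\beta)=\beta$. Hence $\beta\in\acc(C_\delta)$, so $\beta\notin E$ and $C_\beta=C_\delta\cap\beta$. As $d(\beta,\delta)\le n$, (S2) now gives $D^n_\beta=D^n_\delta\cap\beta$. Part (4) holds because $C_\delta$ is the increasing union of the sets $D^m_\delta$.
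\end{proof}

\section{Main result}\label{sec:main}

All the results stated in the introduction follow from the next theorem.

\begin{theorem}\label{thm:main}
Let $\lambda>2^{\aleph_0}$ be regular and let $E\subseteq E^\lambda_{\omega_1}$ be stationary. Suppose that $\diamondsuit(E)$ holds and that there is a $(\lambda,E)$-scaffold. Then there is a zero-dimensional Hausdorff productively Lindel\"of space $X$ of weight $\lambda$ with $\ell(X^\omega)=\lambda$.
\end{theorem}
\begin{proof}
Fix a $(\lambda,E)$-scaffold and a sequence $\langle\Omega_\delta:\delta\in E\rangle$ as in \eqref{eq:diamond}.

We begin with the maps that will fill the reserved slots. For $j<\omega$, let $w_j\in2^\omega$ be the characteristic function of the set of multiples of $j+1$, and let
\[
V_j=\{u\in2^\omega: u=^*w_i\text{ for some } i\ge j\}.
\]
The sets $V_j$ are countable and decreasing, and $\bigcap_jV_j=\emptyset$. Given $v\in2^\omega$ and $j<\omega$, define a length-preserving map $\Phi_{v,j}:2^{\le\omega}\to2^{\le\omega}$ as follows. If $v\in V_j$, it is the identity. Otherwise, for $n<|s|$,
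\[
\Phi_{v,j}(s)(n)=
\begin{cases}
w_j(n)&\text{if } s\res(n+1)=v\res(n+1),\\
s(n)&\text{otherwise.}
\end{cases}
\]
These maps have three properties:
\begin{enumerate}[label={(P\arabic*)}]
\item $\Phi_{v,j}(s)(n)$ depends only on $s\res(n+1)$;
\item $\Phi_{v,j}(v)\in V_j$, and $\Phi_{v,j}(u)=^*u$ for every $u\in2^\omega\setminus\{v\}$;
\item $\Phi_{v,j}[V_i]\subseteq V_i$ for every $i<\omega$.
\end{enumerate}
For (P3), the only case not covered by (P2) is that of $v\in V_i\setminus V_j$. Then $i<j$, and $\Phi_{v,j}(v)=w_j\in V_i$.

Next we define the lifts. We shall choose a map $\Phi_\delta$ for each $\delta<\lambda$. It will be the identity or one of the maps $\Phi_{v,j}$, and it will be the identity whenever $\delta\notin E$. Suppose that $\Phi_\beta$ has been chosen for all $\beta<\delta$.

Let $t$ be a function into $2^{\le\omega}$ whose domain includes $\delta$, and let $n<\omega$. The \emph{$n$-th exit of $t$ at $\delta$} is the least $\beta\in D^n_\delta$ with $|t(\beta)|>n$, if there is one. Put
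\[
q(t,\delta,n)=
\begin{cases}
\Phi_\beta(t(\beta))(n)&\text{if $\beta$ is the $n$-th exit of $t$ at $\delta$,}\\
0&\text{if there is no such exit.}
\end{cases}
\]
We say that $(\delta,n)$ is \emph{free for $t$} if there is no such exit, and $D^n_\delta$ is nonempty and has no maximum.

A \emph{stem of height $\alpha$} is a function $t:\alpha+1\to2^{\le\omega}$ such that $t(\alpha)$ is infinite. If $\alpha<\delta$, extend $t$ recursively by letting
\[
t(\gamma)=\langle q(t,\gamma,n):n<\omega\rangle\qquad\text{for }\alpha<\gamma\le\delta.
\]
The resulting real $t(\delta)$ is the \emph{lift of $t$ to $\delta$}, denoted by $Q(t,\delta)$. It depends only on $t$ and on the maps $\Phi_\beta$ with $\beta<\delta$.

Now we use diamond to fill the slot at $\delta$. Suppose that $\delta\in E$, that $\Omega_\delta(0)$ is an integer $j$, and that some $v\in2^\omega$ has the following property:
\begin{equation}\label{eq:guess}
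\begin{gathered}
\text{for cofinally many $\alpha<\delta$, $\Omega_\delta(\alpha)$ is a stem of height $\alpha$}\\
\text{and } Q(\Omega_\delta(\alpha),\delta)=v.
\end{gathered}
\end{equation}
Then we choose one such $v$, call it $v_\delta$, and let $\Phi_\delta=\Phi_{v_\delta,j}$. In all other cases, $\Phi_\delta$ is the identity. This completes the recursion.

Let $Z$ be the set of all $z\in(2^{\le\omega})^\lambda$ such that:
\begin{enumerate}[label={(Z\arabic*)}]
\item $|z(\alpha)|\le\max\{d(\alpha,\beta),|z(\beta)|\}$ for all $\alpha<\beta<\lambda$;
\item $d(\alpha,\beta)\le\max\{|z(\alpha)|,|z(\beta)|\}$ for all $\alpha<\beta<\lambda$;
\item if $n<|z(\delta)|$ and $(\delta,n)$ is not free for $z$, then $z(\delta)(n)=q(z,\delta,n)$.
\end{enumerate}
We give $Z$ the product topology. Claims~\ref{claim:compact}--\ref{claim:persist} describe this space. We then define the subspaces $X_j$, prove that they are productively Lindel\"of (Claims~\ref{claim:meet} and~\ref{claim:prod}), and show that their product is not Lindel\"of (Claim~\ref{claim:power}).

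\begin{claim}\label{claim:compact}
$Z$ is compact.
\end{claim}
\begin{proof}
Let $z$ be in the closure of $Z$ in $(2^{\le\omega})^\lambda$. Since the length function is continuous, $z$ satisfies (Z1) and (Z2). To check (Z3), fix $\delta$ and $n<|z(\delta)|$ such that $(\delta,n)$ is not free for $z$. Let $\beta$ be the $n$-th exit of $z$ at $\delta$, if it exists. Let $I=D^n_\delta\cap\beta$ in that case, and $I=D^n_\delta$ otherwise. Thus $|z(\xi)|\le n$ for all $\xi\in I$.

Choose $z'\in Z$ so close to $z$ that $z'(\delta)$ extends $z(\delta)\res(n+1)$, that $z'(\beta)$ extends $z(\beta)\res(n+1)$ if $\beta$ exists, and that $z'(\max I)=z(\max I)$ if $\max I$ exists. The last requirement can be met because finite sequences are isolated.

Suppose first that $I$ is empty or has a maximum. By (Z1) and Lemma~\ref{lemma:basic}(1), $|z'(\xi)|\le n$ for all $\xi\in I$. So $z$ and $z'$ have the same $n$-th exit at $\delta$, or neither has one, and $(\delta,n)$ is not free for $z'$. By (P1),
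\[
z(\delta)(n)=z'(\delta)(n)=q(z',\delta,n)=q(z,\delta,n).
\]

Suppose now that $I$ is nonempty and has no maximum. As $(\delta,n)$ is not free for $z$, the exit $\beta$ exists. By Lemma~\ref{lemma:basic}(3), $\Phi_\beta$ is the identity and $D^n_\beta=I$. So $q(z,\delta,n)=z(\beta)(n)$, and it suffices to show that $z'(\delta)(n)=z'(\beta)(n)$. The $n$-th exit of $z'$ at $\delta$ is some $\beta'\le\beta$. If $\beta'=\beta$, the required equality is (Z3) for $z'$. If $\beta'<\beta$, then $\beta'$ is also the $n$-th exit of $z'$ at $\beta$. Applying (Z3) at $\delta$ and at $\beta$, we see that both digits equal $\Phi_{\beta'}(z'(\beta'))(n)$.
\end{proof}

\begin{claim}\label{claim:level}
For every $z\in Z$ there is $\alpha<\lambda$ such that $z(\delta)$ is infinite if and only if $\delta\ge\alpha$. Moreover, $z(\delta)=Q(z\res(\alpha+1),\delta)$ for all $\delta>\alpha$.
\end{claim}
\begin{proof}
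If every $z(\beta)$ were finite, the set $\{\beta:|z(\beta)|\le n\}$ would be unbounded for some $n$. By (Z2), $d\le n$ on its pairs, contrary to (S4). So there is a least $\alpha$ with $z(\alpha)$ infinite, and (Z1) shows that $z(\delta)$ is infinite for all $\delta>\alpha$.

If $(\delta,n)$ is free for $z$, then by Lemma~\ref{lemma:basic}(2) the values of $z$ are finite on a cofinal subset of the limit ordinal $\delta$. Hence $\delta\le\alpha$. So (Z3) prescribes every digit of $z(\delta)$ when $\delta>\alpha$, and the last assertion follows by induction on $\delta$.
\end{proof}

We call this ordinal $\alpha$ the \emph{level} of $z$ and denote it by $\lev(z)$. The set
\[
Z_\beta=\{z\in Z:\lev(z)\le\beta\}
\]
is closed. Its complement is the union of the clopen sets $\{z\in Z:|z(\beta)|\le n\}$, and is therefore $\sigma$-compact. For $\delta<\lambda$ of uncountable cofinality and $k<\omega$, consider the compact set
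\[
K^k_\delta=\big\{z\in Z_\delta:|z(\xi)|\le\max\{k,d(\xi,\delta)\}\text{ for all }\xi<\delta\big\}.
\]

\begin{claim}\label{claim:limit}
Let $\cf(\delta)>\omega$.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item The set of points of level $\delta$ is $\bigcup_{k<\omega}K^k_\delta$.
\item Suppose that $P\subseteq Z$ and that $\lev[P]$ is a cofinal subset of $\delta$. Then there is $k<\omega$ such that every $G_\delta$ subset of $Z$ containing $K^k_\delta\cap\overline P$ meets $P$.
\item If moreover $P\subseteq W\subseteq Z$ and $W$ is Lindel\"of, then $W\cap\overline P$ contains a point of level $\delta$.
\end{enumerate}
\end{claim}
\begin{proof}
Let $z\in Z$ and $\eta<\delta$ satisfy $|z(\eta)|\le k$ and $d(\eta,\delta)\le k$. By (Z1) and \eqref{eq:sub},
\begin{equation}\label{eq:bound}
|z(\xi)|\le\max\{d(\xi,\eta),k\}\le\max\{d(\xi,\delta),k\}\qquad\text{for all }\xi<\eta.
\end{equation}

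(1): Every point of $K^k_\delta$ has level $\delta$. Conversely, let $\lev(z)=\delta$. As $\cf(\delta)>\omega$, there is $k$ such that $|z(\eta)|\le k$ and $d(\eta,\delta)\le k$ for cofinally many $\eta<\delta$. By \eqref{eq:bound}, $z\in K^k_\delta$.

(2): For each $\eta<\delta$, pick $z_\eta\in P$ of level greater than $\eta$. Then $z_\eta(\eta)$ is finite, so for some $k$ the set
\[
J=\{\eta<\delta:|z_\eta(\eta)|\le k\text{ and }d(\eta,\delta)\le k\}
\]
is cofinal in $\delta$. For $\xi<\delta$, let $F_\xi$ be the closure of $\{z_\eta:\eta\in J,\ \eta>\xi\}$. These compact sets decrease with $\xi$ and lie in $Z_\delta\cap\overline P$. By \eqref{eq:bound}, every $z\in F_\xi$ satisfies $|z(\xi)|\le\max\{k,d(\xi,\delta)\}$. Hence
\[
\bigcap_{\xi<\delta}F_\xi\subseteq K^k_\delta\cap\overline P.
\]
By compactness, every open set containing $K^k_\delta\cap\overline P$ contains some $F_\xi$. Since $\cf(\delta)>\omega$, the same is true of a countable intersection of such open sets. Finally, each $F_\xi$ meets $P$.

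(3): Take $k$ as in (2). If $W$ were disjoint from $K^k_\delta\cap\overline P$, Lemma~\ref{lemma:top}(1) would give a $G_\delta$ set containing $K^k_\delta\cap\overline P$ and missing $P$.
\end{proof}

Call a set $R\subseteq2^\omega$ \emph{invariant} if it is closed under $=^*$ and under every $\Phi_\beta$. By (P3), each $V_j$ is invariant. By (P2), so is $V_0\cup\{u:u=^*v\}$, for every $v\in2^\omega$. The next claim says that a real captured by an invariant set at one level stays captured at all later levels.

\begin{claim}\label{claim:persist}
Let $R$ be invariant, and let $z\in Z$ have level $\alpha$, where $\cf(\alpha)>\omega$. If $\Phi_\alpha(z(\alpha))\in R$, then $z(\delta)\in R$ for all $\delta>\alpha$.
\end{claim}
\begin{proof}
Fix $k$ with $z\in K^k_\alpha$. We argue by induction on $\delta>\alpha$. Let $\beta=\min(C_\delta\setminus\alpha)$, so that $\alpha\le\beta<\delta$. We have $\Phi_\beta(z(\beta))\in R$: this is the hypothesis if $\beta=\alpha$, and it follows from the induction hypothesis and invariance if $\beta>\alpha$.

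Let $n\ge\max\{k,d(\alpha,\delta),d(\beta,\delta)\}$. Then $\beta\in D^n_\delta$ and $z(\beta)$ is infinite. If $\xi\in D^n_\delta\cap\beta$, then $\xi<\alpha$ by the choice of $\beta$. So $d(\xi,\alpha)\le n$ by (S2), and hence $|z(\xi)|\le n$. Therefore $\beta$ is the $n$-th exit of $z$ at $\delta$. By (Z3), it follows that $z(\delta)=^*\Phi_\beta(z(\beta))$, and so $z(\delta)\in R$.
\end{proof}

For $j<\omega$, let $X_j$ be the set of all $z\in Z$ whose level $\alpha$ satisfies
\[
\cf(\alpha)>\omega\qquad\text{and}\qquad\Phi_\alpha(z(\alpha))\in V_j.
\]
Since $\bigcap_jV_j=\emptyset$, we have $\bigcap_jX_j=\emptyset$. The following claim is the only place where the guessing property is used.

\begin{claim}\label{claim:meet}
If $W\subseteq Z$ is Lindel\"of and $\lev[W]$ is unbounded in $\lambda$, then $W\cap X_j\ne\emptyset$ for every $j<\omega$.
\end{claim}
\begin{proof}
By Claim~\ref{claim:limit}(3), $W$ has a point of level $\alpha$ whenever $\alpha<\lambda$ has cofinality $\omega_1$ and is a limit of levels of points of $W$. There are $\lambda$ such ordinals, and $\lambda>2^{\aleph_0}$ is regular. So we can find a real $v$, an unbounded set $A\subseteq E^\lambda_{\omega_1}$, and points $z_\alpha\in W$ for $\alpha\in A$, with
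\[
\lev(z_\alpha)=\alpha\qquad\text{and}\qquad z_\alpha(\alpha)=v.
\]

Define $g:\lambda\to H(\lambda)$ by letting $g(0)=j$, $g(\alpha)=z_\alpha\res(\alpha+1)$ for $\alpha\in A$, and $g(\alpha)=\emptyset$ otherwise. By \eqref{eq:diamond}, there is $\delta\in E$ such that $g\res\delta=\Omega_\delta$ and $\sup(A\cap\delta)=\delta$.

The set $R=V_0\cup\{u:u=^*v\}$ is countable and invariant, and it contains $v$. By Claims~\ref{claim:level} and~\ref{claim:persist},
\[
Q(\Omega_\delta(\alpha),\delta)=z_\alpha(\delta)\in R\qquad\text{for all }\alpha\in A\cap\delta.
\]
As $\cf(\delta)=\omega_1$, some value occurs for cofinally many $\alpha$. Thus \eqref{eq:guess} has a solution, the real $v_\delta$ was defined, and $\Phi_\delta=\Phi_{v_\delta,j}$. By the choice of $v_\delta$, the levels of the points of
\[
P=\{z_\alpha:\alpha\in A\cap\delta\text{ and }z_\alpha(\delta)=v_\delta\}
\]
are cofinal in $\delta$. Claim~\ref{claim:limit}(3) gives a point $z\in W\cap\overline P$ of level $\delta$. Since $z\in\overline P$, we have $z(\delta)=v_\delta$. By (P2), $\Phi_\delta(z(\delta))\in V_j$. Hence $z\in X_j$.
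\end{proof}

\begin{claim}\label{claim:prod}
Each $X_j$ is productively Lindel\"of.
\end{claim}
\begin{proof}
Let $W\subseteq Z\setminus X_j$ be Lindel\"of. Call a subset of $Z$ \emph{safe} if it is contained in a $\sigma$-compact subset of $Z\setminus W$. Countable unions of safe sets are safe. By Lemma~\ref{lemma:top}(2), it is enough to show that $X_j$ is safe.

By Claim~\ref{claim:meet}, $W\subseteq Z_\beta$ for some $\beta<\lambda$. The set $Z\setminus Z_\beta$ is $\sigma$-compact, hence safe. So it remains to prove, by induction on $\delta<\lambda$, that $X_j\cap Z_\delta$ is safe.

If $\delta$ is zero, a successor, or a limit of countable cofinality, then $X_j$ has no points of level $\delta$. In this case $X_j\cap Z_\delta$ is a countable union of sets $X_j\cap Z_\alpha$ with $\alpha<\delta$, and it is safe.

Suppose that $\cf(\delta)>\omega$, and let $U=\{u\in2^\omega:\Phi_\delta(u)\in V_j\}$. By (P2) and (P3), $U$ is countable and contains $V_j$. For $k<\omega$ and $u\in U$, the set
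\[
K_{k,u}=\{z\in K^k_\delta:z(\delta)=u\}
\]
is a compact subset of $X_j$. Using Lemma~\ref{lemma:top}(1), choose a closed $G_\delta$ set $G_{k,u}$ with $K_{k,u}\subseteq G_{k,u}\subseteq Z\setminus W$. Let $G$ be the union of these countably many sets. Then $G$ is safe, and by Claim~\ref{claim:limit}(1) it contains every point of $X_j$ of level $\delta$.

We show that $(X_j\cap Z_\delta)\setminus G\subseteq Z_\alpha$ for some $\alpha<\delta$, which completes the induction. Otherwise, the levels of the points of $(X_j\cap Z_\delta)\setminus G$ form a cofinal subset of $\delta$. By Claim~\ref{claim:persist}, each such point $z$ satisfies $z(\delta)\in V_j$. As $V_j$ is countable, there are $u\in V_j$ and $P\subseteq(X_j\cap Z_\delta)\setminus G$ such that $\lev[P]$ is cofinal in $\delta$ and $z(\delta)=u$ for all $z\in P$. Take $k$ as in Claim~\ref{claim:limit}(2). Then
\[
K^k_\delta\cap\overline P\subseteq K_{k,u}\subseteq G_{k,u},
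\]
so $G_{k,u}$ meets $P$. This contradicts $P\cap G=\emptyset$.
\end{proof}

\begin{claim}\label{claim:power}
$\ell\big(\prod_{j<\omega}X_j\big)\ge\lambda$.
\end{claim}
\begin{proof}
For $\beta<\lambda$, let
\[
F_\beta=\Big\{\langle z_j:j<\omega\rangle\in\prod_{j<\omega}X_j: z_i\res\beta=z_j\res\beta\text{ for all }i,j<\omega\Big\}.
\]
These closed sets decrease with $\beta$, and their intersection is empty because $\bigcap_jX_j=\emptyset$. Since $\lambda$ is regular, it suffices to show that each $F_\beta$ is nonempty.

Fix $\gamma\in E^\lambda_{\omega_1}$ with $\gamma\ge\beta$. Define $t:\gamma\to2^{\le\omega}$ recursively by
\[
t(\xi)=\langle q(t,\xi,n):n<d(\xi,\gamma)\rangle.
\]
For every $n$ and every $\xi\in D^n_\gamma$, we have $|t(\xi)|=d(\xi,\gamma)\le n$. So $t$ has no exits at $\gamma$, and $q(t,\gamma,n)=0$ for all $n$. By Lemma~\ref{lemma:basic}(4), there is $m$ such that $(\gamma,n)$ is free for $t$ whenever $n\ge m$.

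For $j<\omega$, define $z_j$ as follows. Let $z_j\res\gamma=t$. Let $z_j(\gamma)$ be $w_j$ with its first $m$ digits replaced by $0$. For $\delta>\gamma$, let $z_j(\delta)=Q(z_j\res(\gamma+1),\delta)$. For two ordinals below $\gamma$, conditions (Z1) and (Z2) are the inequalities \eqref{eq:sub}. For all other pairs they are trivial, because the larger ordinal carries an infinite sequence. Condition (Z3) holds by construction.

So $z_j$ is a point of $Z$ of level $\gamma$, and $z_j(\gamma)\in V_j$. By (P3), $z_j\in X_j$. Hence $\langle z_j:j<\omega\rangle\in F_\beta$.
\end{proof}

Let $X$ be the topological sum of the spaces $X_j$. It is zero-dimensional and Hausdorff, and its weight is at most $\lambda$. By Claim~\ref{claim:prod}, its product with any Lindel\"of space is a countable union of Lindel\"of subspaces. So $X$ is productively Lindel\"of. Since $\prod_jX_j$ is a closed subspace of $X^\omega$, Claim~\ref{claim:power} gives $\ell(X^\omega)\ge\lambda$. It follows that $\ell(X^\omega)$ and the weight of $X$ both equal $\lambda$.
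\end{proof}

\begin{proof}[Proofs of Theorem A and Corollaries B and C]
For Theorem~A, apply Theorems~\ref{thm:scaffold} and~\ref{thm:main} with $\lambda=\omega_2$ and $E=E^{\omega_2}_{\omega_1}$. The inequality $\lambda>2^{\aleph_0}$ is $\mathsf{CH}$.

For Corollary~B, let $\lambda=\mu^+$. As $\mathsf{CH}$ holds in $\mathsf L$, we have $\lambda>2^{\aleph_0}$. The other hypotheses of Theorem~\ref{thm:main} follow from Theorems~\ref{thm:known}(1) and~\ref{thm:scaffold}.

For Corollary~C, suppose that $0^\sharp$ does not exist, and let $\mu=\beth_\omega$. By Theorem~\ref{thm:known}(2), $\square_\mu$ holds and $2^\mu=\mu^+$. Theorem~\ref{thm:scaffold} gives a $(\mu^+,E)$-scaffold with $E\subseteq E^{\mu^+}_{\omega_1}$. Since $\cf(\mu)=\omega$, Theorem~\ref{thm:known}(3) gives $\diamondsuit(E)$. Now Theorem~\ref{thm:main} produces a productively Lindel\"of space that is not powerfully Lindel\"of.
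\end{proof}

\section{Questions}\label{sec:questions}

A sequence satisfying (S1) has no thread, because it avoids a stationary set. By Todorcevic's theorem on square sequences (see \cite{Tod07}), $\mathsf{PFA}$ therefore implies that there are no scaffolds. A $\mathsf{ZFC}$ example would need a different compact space to start from.

\begin{question}
Does $\mathsf{ZFC}$ prove that there is a regular productively Lindel\"of space which is not powerfully Lindel\"of? Does $\mathsf{PFA}$?
\end{question}

Diamond enters the proof only through Claim~\ref{claim:meet}. There it predicts one real from a countable set which depends on $W$, so a much weaker principle may suffice.

\begin{question}
Does the conclusion of Theorem~A follow from $\mathsf{CH}+\square_{\omega_1}$, or even from $\mathsf{CH}$ alone?
\end{question}

Finally, Lemma~\ref{lemma:top}(2) uses the fact that continuous images of Lindel\"of spaces are Lindel\"of. This has no counterpart for paracompactness.

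\begin{question}
Can the space of Theorem~A be chosen so that its product with every paracompact space is paracompact?
\end{question}

\end{document}
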